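\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Ger}{\mathbf{Ger}}
\newcommand{\Gi}{\Ger_{\infty}}
\newcommand{\Gp}{\Ger^{+}_{\infty}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\Cbu}{C^{\bullet}}
\newcommand{\Vbu}{V^{\bullet}_A}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Coder}{\mathrm{Coder}}
\newcommand{\D}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\pa}{\partial}
\newcommand{\sh}{^{\sharp}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pred}[teo]{Proposition}
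\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}

\title{Formality for Hochschild cochains via transfer:\\ a short proof of Dolgushev's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a regular commutative algebra. V. Dolgushev proved that an
$L_\infty$-morphism from polyvector fields to the Hochschild cochains of $A$ is
homotopic to one produced by Tamarkin's procedure if and only if two associated
algebras over a 2-colored operad $\Gp$ are quasi-isomorphic. We give a short,
self-contained proof. Once normalized to be the identity on $A$, a $\Gp$-morphism
factors into a change of base and a unipotent automorphism, and the logarithm of
this automorphism is the required homotopy. We deduce that, for the polynomial
algebra, transfer to cohomology yields a formality quasi-isomorphism of
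Tamarkin's type.
\end{abstract}

\noindent{\it Keywords:} Hochschild cochains, formality, open-closed homotopy algebras.\\
{\it 2020 MSC:} 16E40, 18M70, 53D55.

\tableofcontents

\section{Introduction}

Kontsevich's formality theorem \cite{K} provides an $L_\infty$ quasi-isomorphism
from the polyvector fields $\Vbu$ to the Hochschild cochains $\Cbu(A,A)$ of a
polynomial algebra $A$. Tamarkin \cite{T}, \cite{Hinich} obtained such a map as
the Lie part of a quasi-isomorphism of homotopy Gerstenhaber algebras, and this
approach was extended to regular algebras in \cite{DTT}.

In \cite{D}, V. Dolgushev characterized the $L_\infty$-morphisms which arise in
this way. He introduced a 2-colored operad $\Gp$ which acts on the pair
$(\Cbu(A,A),A)$, and he associated to every $L_\infty$-morphism $F$ from $\Vbu$
to $\Cbu(A,A)$ an action of $\Gp$ on the pair $(\Vbu,A)$. His criterion
\cite[Theorem 5.4]{D} says that $F$ is homotopic to a morphism of Tamarkin's type
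precisely when these two $\Gp$-algebras are quasi-isomorphic. It implies that
formality for the polynomial algebra can be obtained via transfer
\cite[Corollary 5.6]{D}. We reprove these two statements as
Theorem \ref{thm:main} and Corollary \ref{cor:transfer}. The results of \cite{D}
on the Swiss Cheese operad and on non-formality are separate, and we do not treat
them.

The proof in \cite{D}, which is the only one we know, has three stages:
\begin{itemize}
\item a computation with shuffles identifies $\Gp$-structures with
$L_\infty$-morphisms;
\item a differential equation compares the two notions of homotopy;
\item an induction on the number of polyvector arguments removes the mixed
components of a $\Gp$-morphism by an infinite sequence of homotopies.
\end{itemize}
Here the first two stages follow from the fact that a convolution algebra acts on
a tensor product of two coalgebras. The third is replaced by the formulas
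$$
T=(g\otimes\id)\,t\sh\,,\qquad \te=\log t\,.
$$
The first factors the open part $T$ of a $\Gp$-morphism through the Lie part $g$
of its closed part. The second gives the whole homotopy at once. The argument has
no induction and uses no formula for the Hochschild differential or the
Gerstenhaber bracket. From \cite{D} we take only the definitions.

The ingredients have a long history. The coalgebra we work with comes from the
open-closed homotopy algebras of H. Kajiura and J. Stasheff \cite{KS1},
\cite{KS2}; its coderivations were studied by E. Hoefel \cite{Hoefel}. That
isomorphisms of formal families of algebras are gauge transformations is a
classical principle of deformation theory \cite{SS}; see \cite{Burke} for
$A_\infty$-algebras and \cite{DSV} for the operadic exponential. The closest
earlier argument is A. Lazarev's classification of $L_\infty$ extensions
\cite[Section 3]{Lazarev}. He views an extension as a deformation over a DG base,
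identifies equivalence of extensions with gauge equivalence, and considers
extensions induced along a map of bases. Our contribution is to observe that this
point of view gives Dolgushev's criterion directly.

Section \ref{sect:prelim} fixes the conventions. In Section \ref{sect:alg} we
describe $\Gp$-algebras by means of convolution, and in Section \ref{sect:main}
we prove the criterion. Section \ref{sect:transfer}, which is not needed for that
proof, treats transfer. It also shows that the criterion remains true if a single
quasi-isomorphism is replaced by a chain of them.

\section{Preliminaries}
\label{sect:prelim}

\subsection{Notation and conventions}

We work with graded vector spaces over a field $\bbK$ of characteristic zero. The
suspension $\bs$ raises degrees by one, $\Hom$ and $\End$ are graded, and tensor
products of maps obey the Koszul sign rule. For graded vector spaces $V$ and $A$
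we put
$$
\cC=S(\bs^{-2}V)\,,\qquad \cB=T(\bs^{-1}A)\,,\qquad \cE=\cC\otimes\cB\,.
$$
These are the symmetric coalgebra, the tensor coalgebra and their tensor product.
All three have a counit $\ve$, and $\cC$ is cocommutative. The coalgebra maps
$\pi=\id\otimes\ve:\cE\to\cC$ and $q=\ve\otimes\id:\cE\to\cB$ satisfy
\begin{equation}
\label{eq:id}
(\pi\otimes q)\,\D=\id_{\cE}\,.
\end{equation}
Primes mark the same objects for a second pair. A {\it coderivation along} a
coalgebra map $p$ is a linear map $X$ with $\D X=(X\otimes p+p\otimes X)\D$. It
automatically satisfies $\ve X=0$.

A $\Gi$-structure on $V$ is a degree $1$ codifferential on the cofree coalgebra
$\Ger^{\vee}(V)$ over the Koszul dual of the Gerstenhaber operad. A
$\Gi$-morphism is a map of these DG coalgebras. The cobracket of $\Ger^{\vee}(V)$
vanishes on the subcoalgebra $\bs^2\ker(\ve:\cC\to\bbK)$. Restricting to it, a
$\Gi$-structure gives a codifferential $d$ of $\cC$ with $d(1)=0$, and a
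$\Gi$-morphism $G$ gives a map of DG coalgebras $g:\cC\to\cC'$ with $g(1)=1$. We
call $d$ and $g$ the {\it Lie parts}.

\subsection{Hochschild cochains and $L_\infty$-morphisms}

Let $A$ be an associative algebra concentrated in degree $0$. We use the standard
identification \cite{Stasheff}
$$
\bs^{-1}\Cbu(A,A)=\Hom(\cB,\bs^{-1}A)=\Coder(\cB)\,,
$$
under which the Gerstenhaber bracket is the commutator. The product of $A$ becomes
a codifferential $m$ of $\cB$, and the Hochschild differential is $[m,\ ]$.

Let $V$ be a $\Gi$-algebra with Lie part $d$. The space
$$
\cH=\{\,f\in\Hom(\cC,\Coder(\cB))\ :\ f(1)=0\,\}
$$
is a DG Lie algebra with
$$
[f,h]=[\ ,\ ]\circ(f\otimes h)\circ\D\,,\qquad
(\pa f)(c)=[m,f(c)]-(-1)^{|f|}f(dc)\,.
$$
An {\it $L_\infty$-morphism} from $V$ to $\Cbu(A,A)$, written through its Taylor
coefficients, is an element $U\in\cH^1$ with $\pa U+\frac12[U,U]=0$. As in
\cite[Section 4.2]{D}, two such morphisms are {\it homotopic} if they are related
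by the gauge action
\begin{equation}
\label{eq:gauge}
\te\cdot U=e^{\ad_\te}U-\frac{e^{\ad_\te}-1}{\ad_\te}\,\pa\te\,,\qquad \te\in\cH^0\,.
\end{equation}
The linear coefficients of $U$ and $\te\cdot U$ differ by that of $\pa\te$, so
homotopic morphisms induce the same map on cohomology.

\subsection{Tamarkin's $\Gi$-structure}

We equip $\Cbu(A,A)$ with Tamarkin's $\Gi$-structure, for any fixed choice of the
auxiliary data. It has the following properties; see \cite[Section 2]{DTT}.
\begin{itemize}
\item[{\bf T1}] Its operations are universal expressions in the cup product and
the insertions of cochains into a cochain. On cohomology they induce the usual
Gerstenhaber algebra structure.
\item[{\bf T2}] Its Lie part is given by the Hochschild differential and the
Gerstenhaber bracket, with no higher operations \cite[Theorem 2]{DTT}.
\end{itemize}
By {\bf T2}, the identity map of $\Cbu(A,A)$ is an $L_\infty$-morphism from this
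$\Gi$-algebra to $\Cbu(A,A)$. Its Maurer--Cartan element is the projection onto
cogenerators
$$
\tau:S\big(\bs^{-2}\Cbu(A,A)\big)\to\bs^{-1}\Cbu(A,A)\,.
$$
So if $G:V\to\Cbu(A,A)$ is a $\Gi$-morphism, its Lie part $g$ corresponds to the
element $\tau g\in\cH^1$.

When $A$ is a regular commutative algebra, the cohomology of $\Cbu(A,A)$ is the
Gerstenhaber algebra $\Vbu=\wedge^{\bullet}_A\mathrm{Der}(A)$ \cite{HKR}. We say
that an $L_\infty$-morphism from $\Vbu$ to $\Cbu(A,A)$ is {\it of Tamarkin's type}
if it is the Lie part $\tau g$ of a $\Gi$ quasi-isomorphism $G:\Vbu\to\Cbu(A,A)$.
Such quasi-isomorphisms exist by \cite[Theorem 4]{DTT}, although our proofs do not
use this fact.

\section{Algebras over the operad $\Gp$}
\label{sect:alg}

\subsection{Structures and morphisms}

The operad $\Gp$ is the cobar construction of a 2-colored cooperad $\bS$
\cite[Section 3]{D}. Its algebras are codifferentials on cofree $\bS$-coalgebras,
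and morphisms are maps of these DG coalgebras. The cofree coalgebra $\bS(V,A)$ has
the closed component $\Ger^{\vee}(V)$ and the open component
$\bs\ker(\ve:\cE\to\bbK)$, with the reduced comultiplication of $\cE$. The
remaining cooperation goes from the open component to the closed one and is
induced by $\pi$. After we remove the suspensions and restore the counits, the
definitions of \cite{D} read as follows.

\begin{defi}
A {\it $\Gp$-structure} on $(V,A)$ consists of a $\Gi$-structure on $V$, with Lie
part $d$, and a degree $1$ coderivation $Q$ of $\cE$ such that
$$
Q(1)=0\,,\qquad Q^2=0\,,\qquad \pi Q=d\pi\,.
$$
A {\it $\Gp$-morphism} $(G,T):(V,A,Q)\to(V',A',Q')$ consists of a $\Gi$-morphism
$G:V\to V'$, with Lie part $g$, and a coalgebra map $T:\cE\to\cE'$ such that
$$
T(1)=1\,,\qquad TQ=Q'T\,,\qquad \pi'T=g\pi\,.
$$
It is a {\it quasi-isomorphism} if its linear parts $V\to V'$ and $A\to A'$ are
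quasi-isomorphisms.
\end{defi}

\subsection{The convolution algebra}

Let $\cR=\Hom(\cC,\End(\cB))$, with the convolution product $*$ and the unit
$e:c\mapsto\ve(c)\,\id$. Elements $f\in\cR$ correspond bijectively to linear maps
$\tilde f:\cE\to\cB$ by the rule $\tilde f(c\otimes b)=f(c)b$. We define the
operator
$$
f\sh=(\pi\otimes\tilde f)\,\D_{\cE}=(\id\otimes\tilde f)(\D_{\cC}\otimes\id)\ :\ \cE\to\cE\,.
$$
Let $d$ be a degree $1$ coderivation of $\cC$, let $g:\cC\to\cC'$ be a coalgebra
map, and let $f'\in\Hom(\cC',\End(\cB))$. Then
\begin{align}
q f\sh&=\tilde f\,, \label{eq:counit}\\
f\sh h\sh&=(f*h)\sh\,, \label{eq:product}\\
[d\otimes\id,f\sh]&=-(-1)^{|f|}(fd)\sh\,, \label{eq:d}\\
(f')\sh(g\otimes\id)&=(g\otimes\id)(f'g)\sh\,. \label{eq:g}
\end{align}
Indeed, with the second expression for $f\sh$, these identities are respectively
the counit axiom of $\cC$, its coassociativity, the equation
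$\D d=(d\otimes\id+\id\otimes d)\D$, and the equation $\D g=(g\otimes g)\D$. Thus
$f\mapsto f\sh$ is an injective map of algebras, and $e\sh=\id$.

If $f(1)=0$, then $f\sh$ strictly lowers the symmetric degree in $\cC$. Hence any
power series in such an operator is a finite sum on each vector.

\begin{lem}
\label{lem:factor}
\begin{itemize}
\item[(a)] The coderivations $X$ of $\cE$ with $\pi X=0$ are exactly the operators
$f\sh$ for which $f$ takes values in $\Coder(\cB)$.
\item[(b)] A coalgebra map $T:\cC\otimes\cB\to\cC'\otimes\cB$ with $\pi'T=g\pi$
factors as $T=(g\otimes\id)\,t\sh$, where $t\in\cR$ and $t\sh$ is a coalgebra
endomorphism of $\cE$ with $\pi t\sh=\pi$.
\end{itemize}
\end{lem}

\begin{proof}
Since $\cC$ is cocommutative, $\D_{\cC}\otimes\id:\cE\to\cC\otimes\cE$ is a
coalgebra map.

(a) Evaluation on $c\otimes b$ shows that $f$ takes values in $\Coder(\cB)$ if and
only if $\tilde f$ is a coderivation along $q$. In that case
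$f\sh=(\id\otimes\tilde f)(\D_{\cC}\otimes\id)$ is a coderivation along
$(\id\otimes q)(\D_{\cC}\otimes\id)=\id$, and $\pi f\sh=0$ because
$\ve\tilde f=0$. Conversely, for a coderivation $X$ with $\pi X=0$, equation
(\ref{eq:id}) gives $X=(\pi\otimes q)\D X=(\pi\otimes qX)\D$, and $qX$ is a
coderivation along $q$.

(b) Define $t$ by $\tilde t=q'T$. By (\ref{eq:id}),
$$
T=(\pi'\otimes q')\D T=(g\pi\otimes\tilde t\,)\D=(g\otimes\id)\,t\sh\,.
$$
The operator $t\sh=(\id\otimes\tilde t\,)(\D_{\cC}\otimes\id)$ is a composition of
coalgebra maps, and $\pi t\sh=\pi$ because $\ve\tilde t=\ve$.
\end{proof}

\subsection{$\Gp$-structures and $L_\infty$-morphisms}

Let $A$ be an associative algebra and let $V$ be a $\Gi$-algebra with Lie part
$d$. For $U\in\cH^1$ put
$$
Q_U=Q_0+U\sh\,,\qquad Q_0=d\otimes\id+\id\otimes m\,.
$$
The next statement recovers what we need of \cite[Theorems 4.1 and 4.9]{D}.

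\begin{pred}
\label{prop:dict}
The assignment $U\mapsto Q_U$ is a bijection from $L_\infty$-morphisms
$V\to\Cbu(A,A)$ to the $\Gp$-structures on $(V,A)$ which extend the given
$\Gi$-structure on $V$ and restrict to $m$ on $1\otimes\cB$. Moreover,
\begin{equation}
\label{eq:conj}
e^{\te\sh}Q_U\,e^{-\te\sh}=Q_{\te\cdot U}\qquad\text{for all }\te\in\cH^0\,.
\end{equation}
\end{pred}

\begin{proof}
By Lemma \ref{lem:factor}(a), applied to $Q-Q_0$, the degree $1$ coderivations $Q$
which satisfy $\pi Q=d\pi$ and restrict to $m$ are exactly the $Q_U$ with
$U\in\cH^1$. Since $\cC$ is cocommutative, the bracket of $\cH$ is the commutator
in $\cR$. Also $\id\otimes m=(\ve m)\sh$, where $\ve m\in\cR$ is the map
$c\mapsto\ve(c)m$. So (\ref{eq:product}) and (\ref{eq:d}) give
$$
[f\sh,h\sh]=[f,h]\sh\,,\qquad [Q_0,f\sh]=(\pa f)\sh\qquad (f,h\in\cH)\,.
$$
As $Q_0^2=0$, we get $Q_U^2=(\pa U+\frac12[U,U])\sh$, which proves the first
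claim. The same two identities turn the expansion of
$\exp(\ad_{\te\sh})(Q_0+U\sh)$ into $Q_0+(\te\cdot U)\sh$.
\end{proof}

The mixed operations of $Q_U$ are
$(v_1,\dots,v_k;a_1,\dots,a_n)\mapsto U(v_1,\dots,v_k)(a_1,\dots,a_n)$. Hence
$(\Cbu(A,A),A,Q_\tau)$ and $(\Vbu,A,Q_F)$ are the two $\Gp$-algebras of
\cite[Theorem 5.4]{D}.

\section{The criterion}
\label{sect:main}

We first prove a statement about an arbitrary associative algebra $A$.

\begin{teo}
\label{thm:lift}
Let $U$ and $U'$ be $L_\infty$-morphisms from $\Gi$-algebras $V$ and $V'$ to
$\Cbu(A,A)$. Let $G:V\to V'$ be a $\Gi$-morphism with Lie part $g$. Then $U$ is
homotopic to $U'g$ if and only if $G$ extends to a $\Gp$-morphism
$$
(G,T):(V,A,Q_U)\to(V',A,Q_{U'})
$$
such that $T$ is the identity on $1\otimes\cB$.
\end{teo}

\begin{proof}
Since $g$ commutes with the codifferentials, (\ref{eq:g}) gives
\begin{equation}
\label{eq:base}
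Q_{U'}\,(g\otimes\id)=(g\otimes\id)\,Q_{U'g}\,.
\end{equation}

Suppose that $U'g=\te\cdot U$. The exponential of the coderivation $\te\sh$ is a
coalgebra automorphism of $\cE$. It satisfies $\pi e^{\te\sh}=\pi$ and is the
identity on $1\otimes\cB$. By (\ref{eq:conj}) and (\ref{eq:base}), the map
$T=(g\otimes\id)\,e^{\te\sh}$ is the required extension.

Conversely, let $T$ be given, and write $T=(g\otimes\id)\,t\sh$ as in
Lemma \ref{lem:factor}(b). We claim that
\begin{equation}
\label{eq:intertwine}
t\sh Q_U=Q_{U'g}\,t\sh\,.
\end{equation}
By (\ref{eq:product}) and (\ref{eq:d}), the difference of the two sides is $h\sh$,
where
$$
h=td+t*(\ve m+U)-(\ve m+U'g)*t\,.
$$
By (\ref{eq:base}) we have $(g\otimes\id)\,h\sh=TQ_U-Q_{U'}T=0$. Now apply $q'$.
Since $q'(g\otimes\id)=q$, equation (\ref{eq:counit}) gives $\tilde h=0$, and the
claim follows.

The hypothesis on $T$ says that $t(1)=\id$. Therefore the convolution series
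$$
\te=\log t=\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\,(t-e)^{*k}
$$
is a finite sum on each element of $\cC$. It satisfies $\te(1)=0$,
$e^{\te\sh}=t\sh$ and $\pi\te\sh=0$. Every power of $t\sh$ is a coalgebra map, so
$$
\D\,e^{n\te\sh}=\big(e^{n\te\sh}\otimes e^{n\te\sh}\big)\,\D\,,\qquad n=0,1,2,\dots
$$
On a fixed vector both sides are polynomials in $n$. Comparing their linear terms,
we see that $\te\sh$ is a coderivation. Hence $\te\in\cH^0$ by
Lemma \ref{lem:factor}(a). Finally, (\ref{eq:conj}) and (\ref{eq:intertwine}) give
$Q_{\te\cdot U}=Q_{U'g}$, that is, $\te\cdot U=U'g$.
\end{proof}

\begin{teo}[{Dolgushev, \cite[Theorem 5.4]{D}}]
\label{thm:main}
Let $A$ be a regular commutative algebra over $\bbK$, and let $F$ be an
$L_\infty$-morphism from $\Vbu$ to $\Cbu(A,A)$. Then $F$ is homotopic to a morphism
of Tamarkin's type if and only if there is a $\Gp$ quasi-isomorphism
\begin{equation}
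\label{eq:qiso}
(\Vbu,A,Q_F)\to(\Cbu(A,A),A,Q_\tau)\,.
\end{equation}
\end{teo}

\begin{proof}
Suppose that $F$ is homotopic to $\tau g$ for a $\Gi$ quasi-isomorphism $G$.
Theorem \ref{thm:lift}, with $U=F$ and $U'=\tau$, extends $G$ to a $\Gp$-morphism
which is the identity on $A$. This is a quasi-isomorphism.

Conversely, let $(G,T)$ be a quasi-isomorphism (\ref{eq:qiso}). By
Lemma \ref{lem:factor}(b), $T$ restricts on $1\otimes\cB$ to a coalgebra
endomorphism of $\cB$, which commutes with $m$. The degree $-n$ part of $\cB$ is
$(\bs^{-1}A)^{\otimes n}$, so this endomorphism is induced by a multiplicative
linear map $\varphi:A\to A$. The map $\varphi$ is a quasi-isomorphism and $A$ has
zero differential. Hence $\varphi$ is an algebra automorphism.

Let $\varphi$ act on $k$-cochains by
$P\mapsto\varphi\circ P\circ(\varphi^{-1})^{\otimes k}$. This action respects the
cup product, the insertions, and the evaluation of cochains on elements of $A$. By
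{\bf T1}, it defines a strict automorphism of the $\Gp$-algebra
$(\Cbu(A,A),A,Q_\tau)$. After composing $(G,T)$ with the inverse of this
automorphism, we may assume that $T$ is the identity on $1\otimes\cB$. Then $F$ is
homotopic to $\tau g$ by Theorem \ref{thm:lift}.
\end{proof}

\begin{remark}
As in the proof in \cite{D}, the quasi-isomorphism $G$ is produced from
(\ref{eq:qiso}). It cannot be prescribed in advance. For example, let $A=\bbK[x]$
and let $F$ be the Lie part of the composition of a given $G$ with the automorphism
$x\mapsto x+1$. Then (\ref{eq:qiso}) exists, but $F$ and $G$ induce different maps
on the zeroth cohomology. For a prescribed $G$ the criterion is
Theorem \ref{thm:lift}. The proof in \cite{D} also takes $\varphi=\id$ from the
outset; the last paragraph of our proof justifies this normalization.
\end{remark}

\section{Transfer and chains of quasi-isomorphisms}
\label{sect:transfer}

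In the next two statements the open component of a $\Gp$-algebra is an arbitrary
complex. The lemma is the 2-colored form of the minimal model theorem, and we prove
it in the usual way, by splitting off a contractible part; compare
\cite[Section 4.5]{K} and \cite{DSV}.

\begin{lem}
\label{lem:minimal}
Let $X=(V,A)$ be a $\Gp$-algebra. Its cohomology $H(X)$ carries a $\Gp$-structure
with zero differential for which there are quasi-isomorphisms $H(X)\to X$ and
$X\to H(X)$ inducing the identity on cohomology.
\end{lem}

\begin{proof}
Give $V$ weight $2$ and $A$ weight $1$, and grade $\bS(X)$ by total weight. By
cofreeness, the Lie algebra of coderivations of $\bS(X)$ is
$$
\mg(X)=\Hom(\bS(X),X)=\prod_{n\ge0}\mg_n(X)\,,
$$
where maps preserve colors and $\mg_n(X)$ lowers the weight by $n$. The part
$\mg_0(X)$ consists of the linear maps $V\to V$ and $A\to A$. So the structure of
$X$ has the form $M=\delta+M_1+M_2+\cdots$, where $\delta$ is the differential of
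$X$ and $M_n\in\mg_n(X)$.

Split the complex $X$ as $H\oplus K$, with $\delta|_H=0$ and $K$ acyclic, and let
$i$ and $p$ be the inclusion of $H$ and the projection onto it. Since $pi=\id$, the
map $f\mapsto i\,f\,\bS(p)$ embeds $\mg(H)$ in $\mg(X)$ as a Lie subalgebra, on
which $[\delta,\ ]$ vanishes. By the K\"unneth formula, $\mg_n(H)$ has an acyclic
complement $\mathfrak{a}_n$ in the complex $(\mg_n(X),[\delta,\ ])$.

Suppose that $M_1,\dots,M_{n-1}$ lie in $\mg(H)$, and let $y$ be the component of
$M_n$ in $\mathfrak{a}_n$. The equation $M^2=0$ gives
$$
[\delta,y]=-\frac12\sum_{0<j<n}[M_j,M_{n-j}]\ \in\ \mathfrak{a}_n\cap\mg_n(H)=0\,.
$$
Thus $y=[\delta,\psi]$ for some $\psi\in\mg_n(X)$ of degree $0$. Replacing $M$ by
$e^{\psi}Me^{-\psi}$ removes $y$ and does not change the lower terms. The
composition of these automorphisms over all $n\ge1$ is well defined, because
$\mg_n(X)$ kills all vectors of weight at most $n$. It has identity linear part and
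transforms $M$ into $\delta+M_H$ with $M_H\in\mg(H)$. Then $M_H$ is a
$\Gp$-structure on $H$, and $i$ and $p$ are strict quasi-isomorphisms between
$(H,M_H)$ and $(X,\delta+M_H)$.
\end{proof}

\begin{cor}
\label{cor:chain}
If two $\Gp$-algebras are connected by a chain of quasi-isomorphisms, then there is
a quasi-isomorphism from each of them to the other. In particular,
Theorem \ref{thm:main} remains true if (\ref{eq:qiso}) is replaced by such a chain.
\end{cor}

\begin{proof}
It suffices to reverse one quasi-isomorphism $X\to Y$. The composition
$H(X)\to X\to Y\to H(Y)$ has bijective linear part, and its other components lower
the weight. Hence it is invertible, and $Y\to H(Y)\to H(X)\to X$ is a
quasi-isomorphism.
\end{proof}

Now let $A=\bbK[x^1,\dots,x^N]$. As in \cite{D}, we use Tamarkin's rigidity theorem
\cite{T}, \cite[Section 5.4]{Hinich}. It says that if a $\Gi$-structure on $\Vbu$
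has zero differential, and its binary operations are the exterior product and the
Schouten--Nijenhuis bracket, then it receives a $\Gi$ quasi-isomorphism from the
standard Gerstenhaber algebra $\Vbu$. By a {\it transferred structure} we mean any
$\Gp$-structure on $(\Vbu,A)$ which admits a quasi-isomorphism to
$(\Cbu(A,A),A,Q_\tau)$.

\begin{cor}[{Dolgushev, \cite[Corollary 5.6]{D}}]
\label{cor:transfer}
For $A=\bbK[x^1,\dots,x^N]$ there is a transferred structure which restricts to the
standard Gerstenhaber structure on $\Vbu$ and to the given product on $A$. The mixed
operations of every such structure form an $L_\infty$ quasi-isomorphism from $\Vbu$
to $\Cbu(A,A)$ which is homotopic to one of Tamarkin's type.
\end{cor}

\begin{proof}
Lemma \ref{lem:minimal} gives a transferred structure and a quasi-isomorphism which
induces the identity on cohomology. Since $A$ lies in degree $0$, this structure
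restricts to $m$ on $1\otimes\cB$. By Proposition \ref{prop:dict} it is some $Q_U$,
over a $\Gi$-structure on $\Vbu$ whose binary operations are the standard ones by
{\bf T1}. Rigidity provides a $\Gi$ quasi-isomorphism $G$ from the standard
structure to this one. By (\ref{eq:base}), the pair $(G,g\otimes\id)$ is a
quasi-isomorphism from $(\Vbu,A,Q_{Ug})$ to $(\Vbu,A,Q_U)$. So $Q_{Ug}$ has the
required properties.

Any structure with these properties is $Q_F$ for an $L_\infty$-morphism $F$, again by
Proposition \ref{prop:dict}. By Theorem \ref{thm:main}, $F$ is homotopic to a morphism
of Tamarkin's type. In particular, it is a quasi-isomorphism.
\end{proof}

\section{Discussion}

The proof of Theorem \ref{thm:main} uses neither the regularity nor the commutativity
of $A$, nor any special property of polyvector fields. It applies to every associative
algebra $A$, with any $\Gi$-algebra in place of $\Vbu$. The reason is that the open
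component of $\bS(V,A)$ depends only on the Lie part of $V$. It is a family of bar
constructions of $A$ over the base $\cC$, and homotopies of $L_\infty$-morphisms are
the isomorphisms of such families which are the identity on the central fiber.

For the same reason, the criterion does not by itself decide whether a particular
formality morphism is of Tamarkin's type up to homotopy. For Kontsevich's morphism this
was established by T. Willwacher \cite{W}, by other methods, with Tamarkin's structure
built from the Alekseev--Torossian associator.

\begin{thebibliography}{99}

\bibitem{Burke} J. Burke, Strictly unital $A_\infty$-algebras, arXiv:1801.06943.

\bibitem{D} V. Dolgushev, Formality theorem for Hochschild cochains via transfer,
Lett. Math. Phys. {\bf 97} (2011) 109--149; arXiv:1007.2427. We follow the numbering
of the arXiv version.

\bibitem{DTT} V. Dolgushev, D. Tamarkin, and B. Tsygan, The homotopy Gerstenhaber
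algebra of Hochschild cochains of a regular algebra is formal, J. Noncommut. Geom.
{\bf 1} (2007) 1--25; arXiv:math/0605141.

\bibitem{DSV} V. Dotsenko, S. Shadrin, and B. Vallette, Pre-Lie deformation theory,
Mosc. Math. J. {\bf 16} (2016) 505--543; arXiv:1502.03280.

\bibitem{Hinich} V. Hinich, Tamarkin's proof of Kontsevich formality theorem,
Forum Math. {\bf 15} (2003) 591--614; arXiv:math/0003052.

\bibitem{HKR} G. Hochschild, B. Kostant, and A. Rosenberg, Differential forms on
regular affine algebras, Trans. Amer. Math. Soc. {\bf 102} (1962) 383--408.

\bibitem{Hoefel} E. Hoefel, On the coalgebra description of OCHA, arXiv:math/0607435.

\bibitem{KS1} H. Kajiura and J. Stasheff, Homotopy algebras inspired by classical
open-closed string field theory, Commun. Math. Phys. {\bf 263} (2006) 553--581;
arXiv:math/0410291.

\bibitem{KS2} H. Kajiura and J. Stasheff, Open-closed homotopy algebra in mathematical
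physics, J. Math. Phys. {\bf 47} (2006) 023506; arXiv:hep-th/0510118.

\bibitem{K} M. Kontsevich, Deformation quantization of Poisson manifolds,
Lett. Math. Phys. {\bf 66} (2003) 157--216; arXiv:q-alg/9709040.

\bibitem{Lazarev} A. Lazarev, Models for classifying spaces and derived deformation
theory, Proc. Lond. Math. Soc. {\bf 109} (2014) 40--64; arXiv:1209.3866.

\bibitem{SS} M. Schlessinger and J. Stasheff, Deformation theory and rational homotopy
type, arXiv:1211.1647.

\bibitem{Stasheff} J. Stasheff, The intrinsic bracket on the deformation complex of an
associative algebra, J. Pure Appl. Algebra {\bf 89} (1993) 231--235.

\bibitem{T} D. Tamarkin, Another proof of M. Kontsevich formality theorem,
arXiv:math/9803025.

\bibitem{W} T. Willwacher, The homotopy braces formality morphism, Duke Math. J.
{\bf 165} (2016) 1815--1964; arXiv:1109.3520.

\end{thebibliography}
\end{document}
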